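# The quantitative Benjamini–Kalai–Schramm theorem without hypercontractivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouyrie bounded noise stability by a power of the sum of squared influences in four settings: products of uniformly log-concave measures, finite product spaces, Schreier graphs and spheres. We give one half-page proof for all four, with smaller constants. It starts from the definitions of the Poincaré and log-Sobolev constants, and uses no hypercontractivity, martingale decomposition or cut-off argument. After a normalisation, $V(t)=\operatorname{Var}(P_tf)$ satisfies $V''+\rho\,(V\log V)'\ge0$, and it remains only to integrate twice.

## 1. The theorem and its earlier proofs

### Setting

Let $P_t=e^{tL}$ be a symmetric Markov semigroup on a probability space $(\Omega,\mu)$. Its Dirichlet form is
$$
\mathcal E(g)=\|(-L)^{1/2}g\|_2^2=\lim_{s\downarrow0}\frac{\|g\|_2^2-\|P_sg\|_2^2}{2s}\in[0,\infty],\qquad g\in L^2(\mu).
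$$
Write $\operatorname{Ent}(g^2)=\int g^2\log(g^2/\|g\|_2^2)\,d\mu$. Let $\lambda\ge\rho>0$ be the Poincaré and log-Sobolev constants:
$$
\lambda\operatorname{Var}(g)\le\mathcal E(g),\qquad \rho\operatorname{Ent}(g^2)\le2\,\mathcal E(g). \tag{1}
$$

Following Cordero-Erausquin and Ledoux [CEL], we assume that the energy splits into directions. That is, there are a $P_t$-stable linear space $\mathcal A\subset L^2$ and linear maps $D_1,\dots,D_m$, from $\mathcal A$ to scalar or vector-valued $L^2$ functions, such that
$$
\mathcal E(h)=\sum_i\|D_ih\|_2^2,\qquad |D_iP_sh|\le P_s|D_ih|\qquad(h\in\mathcal A,\ s\ge0). \tag{2}
$$
These are standard properties of the four models, and we check them in Section 3. The sum of squared influences is
$$
W(f)=\sum_i\|D_if\|_1^2 .
$$

Bouyrie's main results [B, Theorems 3.1, 4.1, 4.2 and 5.1] all have the form
$$
\operatorname{Var}(P_tf)\le C\,W(f)^{\alpha}\,\|f\|_2^{2-2\alpha},\qquad \alpha=\tfrac12(1-e^{-\rho t}). \tag{3}
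$$
The constants $C$ are listed in Section 3. The left side is the noise stability $\mathcal S_\eta(f)$, where $1-\eta=e^{-2\lambda t}$ in the discrete models and $1-\eta^2=e^{-4\lambda t}$ in the log-concave model.

We prove the following stronger statement.

**Theorem.** *Assume (1) and (2). For $f\in\mathcal A$, $t\ge0$ and $\theta=1-e^{-\rho t}$,*
$$
\operatorname{Var}(P_tf)\le\Big(\frac{e\,W(f)}{\lambda}\Big)^{\theta}\operatorname{Var}(f)^{1-\theta}. \tag{4}
$$
*In particular, (3) holds with $C=e^{-\lambda t}(e/\lambda)^{\alpha}$.*

### Earlier proofs

The qualitative theorem is due to Benjamini, Kalai and Schramm [BKS]. Keller and Kindler [KK] made it quantitative on the cube, and Keller, Mossel and Sen [KMS] transferred that result to Gaussian space. Bouyrie's proof of (3) truncates the gradients, bounds the tails by Hölder's inequality, hypercontractivity and Markov's inequality, and optimises the truncation level.

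The simplest earlier proof I know is van Handel's [Ros], extended by Ivanisvili and Zhang [IZ] to biased cubes and products of positively curved spaces. It splits $f$ into martingale differences, applies hypercontractivity to each, and then uses Hölder's inequality twice. The result is
$$
\operatorname{Var}(P_tf)\le\Big(\sum_i\|f-\mathbb E_if\|_1^2\Big)^{\tanh\rho t}\operatorname{Var}(f)^{1-\tanh\rho t},
$$
where $\mathbb E_i$ averages over the $i$th factor. This argument needs a product structure. To reach the gradient influences in (3), it also needs an $L^1$ Poincaré inequality on each factor.

Caravenna and Donadini [CD] treat general product spaces by chaos expansions. Ahlberg, Hillairet and Toropova [AHT] replace the martingale by a semigroup argument. Chen, Chen and Zhang [CCZ] prove related influence inequalities for non-product measures. All of these use hypercontractivity.

### What is new

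The contribution is the proof in Section 2. Compared with the martingale proof, it removes three things.

1. **Hypercontractivity.** The constant $\rho$ in (3) is defined by (1), and we use (1) as it stands. Gross's theorem [G] is not needed, nor is the Stroock–Varopoulos inequality behind its discrete version. No $L^p$ norm with $p\ne1,2$ occurs, and there is no interpolation.
2. **The martingale.** Products, Schreier graphs and spheres are handled by the same argument.
3. **The $L^1$ Poincaré inequality.** Gradient influences appear directly.

For finite products alone, and with hypercontractivity taken for granted, the martingale proof is about as short as ours and gives a somewhat better bound. Both exponents are $\rho t+O(t^2)$, twice Bouyrie's to first order.

The ingredients have precedents. Falik and Samorodnitsky [FS] and Rossignol [R] used the log-Sobolev inequality in place of hypercontractivity to prove inequalities of Kahn–Kalai–Linial type. The entropy bound (5) is a linearised form of the one in [FS]. Inequality (7) is a version of their main inequality, which they obtain on the cube from martingale differences. Differentiating twice along the semigroup and integrating back is the method of Bakry and Émery [BE]. To my knowledge, the noise sensitivity theorem has not been derived in this way before.

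## 2. Proof of the theorem

For $0\le g\in L^2$ and $K>0$,
$$
\operatorname{Ent}(g^2)\ge(1+\log K)\|g\|_2^2-K\|g\|_1^2. \tag{5}
$$
Indeed, we may assume $\|g\|_2=1$. Jensen's inequality for the probability measure $g^2d\mu$, followed by $\log x\le x-1$, gives
$$
\operatorname{Ent}(g^2)=-2\int\log(1/g)\,g^2d\mu\ \ge\ -\log\|g\|_1^2\ \ge\ 1+\log K-K\|g\|_1^2 .
$$

We may assume that $f$ is not constant. Then $W=W(f)>0$, and we scale $f$ so that $W=\lambda/e$. Put
$$
V(t)=\operatorname{Var}(P_tf),\qquad u(t)=\mathcal E(P_tf)=-\tfrac12V'(t).
$$
By the spectral theorem, $V$ is a mixture of exponentials $e^{-2xt}$ with $x\ge\lambda$. So it is positive, continuous on $[0,\infty)$ and smooth on $(0,\infty)$, and $V,V'\to0$ at infinity.

Fix $t>0$ and let $g_i=|D_iP_tf|$. By (2),
$$
\sum_i\|g_i\|_2^2=u(t),\qquad \sum_i\|g_i\|_1^2\le W,\qquad 2\sum_i\mathcal E(g_i)\le-u'(t). \tag{6}
$$
The second relation holds because $g_i\le P_t|D_if|$ and $\mu$ is invariant. For the third, note that $u(t+s)\le\sum_i\|P_sg_i\|_2^2$ with equality at $s=0$, and compare right derivatives at $s=0$.

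Apply the log-Sobolev inequality and (5) to each $g_i$, with $K=eV(t)$. Poincaré's inequality gives $KW=\lambda V\le u$, so
$$
-u'\ \ge\ \rho\sum_i\operatorname{Ent}(g_i^2)\ \ge\ \rho\,(u\log K+u-KW)\ \ge\ \rho\,u\,(1+\log V).
$$
Since $V'=-2u$, this says $(V'+\rho V\log V)'\ge0$. The function in parentheses tends to $0$ at infinity, and hence
$$
V'+\rho V\log V\le0. \tag{7}
$$
This in turn says $(e^{\rho t}\log V)'\le0$. Therefore $V(t)\le V(0)^{e^{-\rho t}}$, which is (4).

Finally, take the geometric mean of (4) and the spectral gap bound $V(t)\le e^{-2\lambda t}V(0)$. Since $\operatorname{Var}(f)\le\|f\|_2^2$, this gives (3) with $C=e^{-\lambda t}(e/\lambda)^\alpha$. ∎

## 3. The four models

We now check (2) and compare constants. Throughout, $\alpha\le\frac12$. If $D_i$ commutes with $P_s$, then the inequality in (2) follows from $|P_sg|\le P_s|g|$.

### Log-concave products ([B, Theorem 3.1])

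Let $\mu=\bigotimes_{i=1}^m e^{-U_i}dx_i$ on $\mathbb R^{n_1}\times\dots\times\mathbb R^{n_m}$, with $U_i$ smooth and $\operatorname{Hess}U_i\ge c>0$. Put $U=\sum_iU_i$ and $L=\Delta-\nabla U\cdot\nabla$. The Bakry–Émery criterion [BE] gives $\lambda\ge\rho\ge c$.

Let $D_i=\nabla_i$ be the gradient in the $i$th block, and let $\mathcal A$ consist of the bounded $C^1$ functions with bounded gradient. Then $\mathcal E(h)=\sum_i\|\nabla_ih\|_2^2$.

The inequality in (2) is the classical gradient bound, whose proof we recall. We have $P_sh(x)=\mathbb E\,h(X_s^x)$, where $dX=\sqrt2\,dB-\nabla U(X)\,ds$ and $X_0^x=x$. The Jacobian $J_s$ of $x\mapsto X_s^x$ solves
$$
J_s'=-\operatorname{Hess}U(X_s^x)\,J_s,\qquad J_0=I .
$$
It is therefore block diagonal, and its blocks $J_s^i$ have norm at most $1$ by convexity. Differentiating under the expectation gives
$$
\nabla_iP_sh(x)=\mathbb E\big[(J_s^i)^{\mathsf T}\nabla_ih(X_s^x)\big].
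$$
Hence $P_s\mathcal A\subset\mathcal A$ and $|\nabla_iP_sh|\le P_s|\nabla_ih|$.

The conclusion extends to every $f\in C^1\cap L^2$. Choose $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi(0)=1$, and put $\chi_R=\chi(\cdot/R)$. Then $\chi_Rf\in\mathcal A$, $\chi_Rf\to f$ in $L^2$, and $\|\nabla_i(\chi_Rf)\|_1\le\|\nabla_if\|_1+O(1/R)$.

Our constant is at most $\max(1,e/c)^{1/2}e^{-ct}$. Bouyrie's is $\max(4,4/c)\,e^{-ct}$, where $e^{-ct}=(1-\eta^2)^{c/(4\lambda)}$.

### Finite products ([B, Theorem 4.1])

Let $D_i=I-\mathbb E_i$ and $L=-\sum_iD_i$, acting on all functions. The $D_i$ are commuting orthogonal projections, which gives (2) and $\lambda=1$. Our constant is at most $\sqrt e$, and Bouyrie's is $7$.

### Schreier and Cayley graphs ([B, Theorem 4.2])

Let a finite group act transitively on $\Omega$, let $\mu$ be uniform, and let $S$ be a symmetric generating set closed under conjugation. For $\sigma\in S$ put $R_\sigma h(x)=h(x^\sigma)$, and set
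$$
L=\frac1{|S|}\sum_{\sigma\in S}(R_\sigma-I),\qquad D_\sigma=\frac{R_\sigma-I}{\sqrt{2|S|}} .
$$
Expanding squares gives the identity in (2). Since $S$ is closed under conjugation, each $R_\sigma$ commutes with $L$, as observed in [OW]. Because $\lambda\le2$, our constant is at most $\sqrt{e/\lambda}\le e/\lambda$. Bouyrie's is an unspecified numerical constant times $1/\lambda$. This model includes the slices of the cube.

### Spheres ([B, Theorem 5.1])

On $\mathbb S^{n-1}$, $n\ge2$, let $\mathcal A=C^1$ and $D_{ij}=x_j\partial_i-x_i\partial_j$ for $i<j$. The Laplacian is $L=\sum_{i<j}D_{ij}^2$. The $D_{ij}$ generate rotations, so they are antisymmetric and commute with $P_s$. This gives (2). It is classical that $\lambda=\rho=n-1$ (see [BGL]). Our constant is at most $\sqrt e$. Bouyrie's is $7$, with $W$ summed over all ordered pairs.

This proves all four of Bouyrie's theorems at full strength.

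## 4. The versions for sets

The introduction of [B] illustrates these results by two statements about sets, Theorems 1.2 and 1.3. We derive them here, with two necessary corrections explained below.

On a finite product, put $I_i(A)=\|D_i\mathbf 1_A\|_1$. For $\mu=\nu^{\otimes n}$ on $\mathbb R^n$, with $d\nu=e^{-v}dx$, $v$ smooth and $v''\ge c>0$, let $I_i(A)$ be the geometric influence
$$
I_i(A)=\int\nu^+(A_i^x)\,d\mu(x),\qquad \nu^+(F)=\liminf_{r\downarrow0}\frac{\nu(F+[-r,r])-\nu(F)}r .
$$
Here $A_i^x\subset\mathbb R$ is the section of $A$ through $x$ in direction $i$.

**Corollary.** *Let $\eta\in[0,1)$. Put $\beta=\rho\eta/(2\lambda)$ in the finite case and $\beta=\rho\eta^2/(4\lambda)$ in the log-concave case. For every Borel set $A$,*
$$
\mathcal S_\eta(\mathbf 1_A)\le\Big(\frac e\lambda\sum_iI_i(A)^2\Big)^{\beta}\mu(A)^{1-\beta}.
$$

*Proof.* Since $\operatorname{Var}(P_tf)\le\operatorname{Var}(f)$, inequality (4) remains true with any exponent in $[0,\theta]$. Bernoulli's inequality and $\rho\le\lambda$ give $\beta\le\theta$. Also $\operatorname{Var}(\mathbf 1_A)\le\mu(A)$. This settles the finite case.

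In the log-concave case we may assume that all $I_i(A)$ are finite. It suffices to approximate $\mathbf 1_A$ in $L^2$ by smooth functions $f$ with $\|\partial_if\|_1\le I_i(A)+o(1)$.

Let $F\subset\mathbb R$ be a Borel set with $\nu^+(F)<\infty$. Then $\nu(\overline F\setminus F)=0$, so $h_r=(1-\operatorname{dist}(\cdot,F)/r)_+$ tends to $\mathbf 1_F$ almost everywhere. Moreover $|h_r'|\le r^{-1}\mathbf 1_{(F+[-r,r])\setminus F}$ almost everywhere. Integration by parts gives
$$
\Big|\int_F\varphi'\,dx\Big|\le\nu^+(F)\,\|\varphi e^v\|_\infty\qquad(\varphi\in C_c^1(\mathbb R)).
$$
Let $w$ be the density of $\mu$. Applying this to the sections of $A$ gives
$$
\Big|\int_A\partial_i\varphi\,dx\Big|\le I_i(A)\,\|\varphi/w\|_\infty\qquad(\varphi\in C_c^1(\mathbb R^n)).
$$
Let $k_\varepsilon\ge0$ be a standard even mollifier and put $a_\varepsilon=\mathbf 1_A*k_\varepsilon$. The choice $\varphi=(\chi_R\,w\operatorname{sgn}\partial_ia_\varepsilon)*k_\varepsilon$ yields, for fixed $R$ and as $\varepsilon\to0$,
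$$
\int\chi_R|\partial_ia_\varepsilon|\,d\mu\le I_i(A)\,\Big\|\frac{(\chi_Rw)*k_\varepsilon}{w}\Big\|_\infty\le I_i(A)+o(1).
$$
So $f=\chi_Ra_\varepsilon$ works, letting $\varepsilon\to0$ and then $R\to\infty$. ∎

**The two corrections.** Neither affects the four functional theorems of [B].

First, Theorems 1.2 and 1.3 of [B] are printed with a factor of the form $\mu(A)^{2-2\beta}$. At $\eta=0$ this would say $\mu(A)(1-\mu(A))\le C\mu(A)^2$, which fails for small sets. The correct factor is $\|\mathbf 1_A\|_2^{2-2\beta}=\mu(A)^{1-\beta}$.

Second, Theorem 1.2 of [B] says that $\beta/\eta^2$ depends only on $c$, whereas Theorem 3.1 there gives a multiple of $\rho/\lambda$. Dependence on $c$ alone is impossible. Take $n=1$, $A=[1,\infty)$ and
$$
v(x)=x^2/2+\sqrt{1+M^2x^2}+\text{const},\qquad M\to\infty .
$$
Then $v''\ge1$, $\mu(A)\asymp e^{-M}$ and $I_1(A)\asymp Me^{-M}$, so $I_1(A)^2/\mu(A)\to0$. A log-concave law on the line with variance $\sigma^2$ has $\lambda\ge1/(12\sigma^2)$ [Bob]. Here $\sigma^2\asymp M^{-2}$, so $t=O(M^{-2})$ for fixed $\eta\in(0,1)$. The function $h=\min(1,M(x-1)_+)\le\mathbf 1_A$ satisfies $\|h\|_2^2\asymp\mu(A)$ and $\mathcal E(h)\le M^2\mu(A)$. Jensen's inequality for its spectral measure gives
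$$
\|P_t\mathbf 1_A\|_2^2\ge\|P_th\|_2^2\ge\|h\|_2^2\,e^{-2t\mathcal E(h)/\|h\|_2^2}\asymp\mu(A).
$$
Thus $\mathcal S_\eta(\mathbf 1_A)\asymp\mu(A)$, and no constants $C,\beta>0$ independent of $M$ can work.

## 5. A remark on the exponent

If one does grant hypercontractivity, the same use of Poincaré's inequality replaces the martingale and gives van Handel's exponent $\tau=\tanh\rho t$ in all four models. Hypercontractivity and interpolation give
$$
\|P_tg\|_2\le\|g\|_{1+e^{-2\rho t}}\le\|g\|_1^\tau\|g\|_2^{1-\tau}.
$$
Apply this to $g_i=|D_iP_sf|$, sum using Hölder's inequality, and use $u\ge\lambda V$:
$$
u(s+t)\le W^\tau u(s)^{1-\tau}\le\Big(\frac{W}{\lambda V(s)}\Big)^{\tau}u(s).
$$
Since $2u\,ds=-dV$, integrating over $s\in(0,\infty)$ gives
$$
\operatorname{Var}(P_tf)\le\frac1{1-\tau}\Big(\frac{W(f)}\lambda\Big)^{\tau}\operatorname{Var}(f)^{1-\tau}.
$$

## References

[AHT] D. Ahlberg, M. Hillairet, E. Toropova, *Noise sensitivity in last-passage percolation*, arXiv:2601.05361.

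[B] R. Bouyrie, *On quantitative noise stability and influences for discrete and continuous models*, arXiv:1401.7337.

[BE] D. Bakry, M. Émery, *Diffusions hypercontractives*, Séminaire de Probabilités XIX, Lecture Notes in Math. 1123 (1985), 177–206.

[BGL] D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.

[BKS] I. Benjamini, G. Kalai, O. Schramm, *Noise sensitivity of Boolean functions and applications to percolation*, Publ. Math. IHÉS 90 (1999), 5–43.

[Bob] S. G. Bobkov, *Isoperimetric and analytic inequalities for log-concave probability measures*, Ann. Probab. 27 (1999), 1903–1921.

[CCZ] Z. Chen, Z. Chen, X. Zhang, *Discrete isoperimetric inequalities via curvature*, arXiv:2609.24687.

[CD] F. Caravenna, A. Donadini, *Enhanced noise sensitivity, 2D directed polymers and Stochastic Heat Flow*, arXiv:2507.10379.

[CEL] D. Cordero-Erausquin, M. Ledoux, *Hypercontractive measures, Talagrand's inequality, and influences*, Lecture Notes in Math. 2050 (2012), 169–189.

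[FS] D. Falik, A. Samorodnitsky, *Edge-isoperimetric inequalities and influences*, Combin. Probab. Comput. 16 (2007), 693–712.

[G] L. Gross, *Logarithmic Sobolev inequalities*, Amer. J. Math. 97 (1975), 1061–1083.

[IZ] P. Ivanisvili, H. Zhang, *On the Eldan–Gross inequality*, arXiv:2407.17864.

[KK] N. Keller, G. Kindler, *Quantitative relation between noise sensitivity and influences*, Combinatorica 33 (2013), 45–71.

[KMS] N. Keller, E. Mossel, A. Sen, *Geometric influences II: correlation inequalities and noise sensitivity*, Ann. Inst. H. Poincaré Probab. Statist. 50 (2014), 1121–1139.

[OW] R. O'Donnell, K. Wimmer, *KKL, Kruskal–Katona, and monotone nets*, SIAM J. Comput. 42 (2013), 2375–2399.

[R] R. Rossignol, *Threshold for monotone symmetric properties through a logarithmic Sobolev inequality*, Ann. Probab. 34 (2006), 1707–1725.

[Ros] G. Rosenthal, *Ramon van Handel's remarks on the discrete cube*, lecture notes, 2020.
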